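\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{ex}{Example}
\newtheorem{rem}{Remark}[section]

\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\fa}{\mathcal{F}}
\newcommand{\Ga}{\Gamma}
\newcommand{\Om}{\Omega}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Transversely product components]{Transversely product components and the residue theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Lins Neto's theorem: a local transversely product component of a codimension one foliation on $\p^n$ is a Kupka component, and the foliation is a pencil defined by two transverse polynomials. The previous proofs quote the second assertion from the classification of foliations with a Kupka component. Here both assertions come from the residue theorem on a curve. The argument works unchanged in every codimension.
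\end{abstract}

\maketitle

\tableofcontents

\section{Basic definitions and results}

A theorem of Lins Neto \cite{ln} describes the codimension one foliations of $\p^n$, $n\ge3$, that are locally a product along a whole component of their singular set. The component has to be of Kupka type, and the foliation has a first integral $P^q/Q^p$. Our purpose is to prove this directly, without separatrices, normal forms or any earlier result on Kupka components. Since the codimension plays no role in the proof, we leave it arbitrary.

Throughout, $\fa$ is a holomorphic foliation of codimension $m-1$ on $\p^n$, where $2\le m\le n-1$, and $\Sing(\fa)$ has codimension at least two. A reader interested only in codimension one may take $m=2$.

\begin{definition}\label{def:1}
An irreducible component $\Ga$ of $\Sing(\fa)$ is a \emph{local transversely product} (l.t.p.) component if for each $q\in\Ga$ there are a germ of submersion $\varphi\colon(\p^n,q)\to(\C^m,0)$ and a germ of vector field $Z$ with an isolated zero at $0\in\C^m$ such that $\fa$ is defined near $q$ by
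\[
\omega=\varphi^*(i_Z\,dx_1\wedge\dots\wedge dx_m).
\]
It is a \emph{Kupka component} if moreover $d\omega(q)\ne0$, that is $\operatorname{div}Z(0)\neq0$, for each $q\in\Ga$.
\end{definition}

Near $q$ we have $\Sing(\fa)=\varphi^{-1}(0)=\Ga$. Thus an l.t.p.\ component is a connected projective manifold of dimension $n-m\ge1$.

\begin{ex}\label{ex:1}
Let $P_1,\dots,P_m$ be homogeneous polynomials on $\C^{n+1}$ of positive degrees $d_1,\dots,d_m$. They are \emph{transverse} if $dP_1\wedge\dots\wedge dP_m\ne0$ at each of their common zeros other than the origin. In that case the common levels of the functions $P_i^{d_j}/P_j^{d_i}$ form a foliation $\fa(P_1,\dots,P_m)$, which has $(P_1=\dots=P_m=0)$ as a Kupka component.
\end{ex}

There are no other examples:

\begin{thm}\label{t:1}
Let $\Ga$ be an l.t.p.\ component of $\fa$. Then:
\begin{itemize}
\item[(a)] $\Ga$ is a Kupka component.
\item[(b)] There are transverse homogeneous polynomials $P_1,\dots,P_m$ such that $\fa=\fa(P_1,\dots,P_m)$ and $\Ga=(P_1=\dots=P_m=0)$.
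\end{itemize}
\end{thm}

The case $m=2$ is the main theorem of \cite{ln}. There (a) is obtained from a separatrix along $\Ga$, built with the theorems of Seidenberg and Camacho--Sad. Rosas \cite{ro} then found a much shorter proof of (a), valid for all $m$: if $\Ga$ is not Kupka, the determinant of the normal bundle of $\fa$ has locally constant transition functions on $\Ga$, which its Chern class forbids.

Part (b) is not treated in \cite{ro}, and in \cite{ln} it is quoted from the classification of codimension one foliations with a Kupka component. That classification is the long part of the known proof. G\'omez-Mont and Lins Neto \cite{gl} determined the transversal type, and Cerveau and Lins Neto \cite{cl} settled the case where $\Ga$ is a complete intersection. The non-radial types were then treated by Calvo-Andrade \cite{ca1}, and the radial type by Brunella \cite{br} and Calvo-Andrade \cite{ca2}.

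Our proof of (a) follows the plan of Rosas and shortens it. One contraction replaces the decomposition of tangent vector fields, and no common local model or tubular neighborhood is needed. The main simplification is in (b), where a single Wronskian replaces the whole classification, with no division into cases. Besides the residue theorem, the only global result we need is Bertini's connectedness theorem. It enters in the last lines, after the first integral has been found.

\begin{rem}
For $m\ge3$, part (b) answers Problem 1 of \cite{ln}. To our knowledge this case was known only under additional hypotheses, for instance on the transversal type (see \cite{ca3} and \cite{ccf}).
\end{rem}

Section \ref{ss:21} states four lemmas and explains how they fit together. They are proved in sections \ref{ss:22} to \ref{ss:25}, and section \ref{ss:26} concludes. Part (a) uses only sections \ref{ss:22} and \ref{ss:23}.

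\section{Proof of theorem \ref{t:1}}

\subsection{Preliminaries and idea of the proof}\label{ss:21}
We work in homogeneous coordinates $z=(z_0,\dots,z_n)$. Let $\Pi\colon\C^{n+1}\setminus\{0\}\to\p^n$ be the projection and $R=\sum z_j\,\pa/\pa z_j$ the radial vector field. The cone $C=\Pi^{-1}(\Ga)$ is a connected manifold of codimension $m$, and $R$ is tangent to it.

The foliation $\Pi^*\fa$ is defined by an $(m-1)$-form $\Om$ whose coefficients are homogeneous polynomials of one degree $e$, without common factor, and $i_R\Om=0$. By Euler's formula,
\begin{equation}\label{eq:1}
L_R\Om=i_R\,d\Om=c\,\Om,\qquad c=e+m-1>0.
\end{equation}
With the notation of definition \ref{def:1}, put $x=\varphi\circ\Pi$ and $\eta=\Pi^*\omega$. The forms $\Om$ and $\eta$ define the same foliation and have no zeros in codimension one. Hence near each point of $C$ we have
\begin{equation}\label{eq:2}
\Om=u\,\eta,\qquad d\eta=\delta(x)\,dx_1\wedge\dots\wedge dx_m,\qquad C=(x=0)=(\eta=0),
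\end{equation}
where $u$ is holomorphic without zeros and $\delta=\operatorname{div}Z$. Since $L_R\eta=0$, we get $R(u)=c\,u$.

Both parts of the theorem rest on the following fact. It is a homogeneous version of the classical statement that a flat line bundle on a curve has degree zero.

\begin{lemma}\label{l:21}
Let $(U_i)$ be an open covering of $C$ and let $F_i\in\mathcal O(U_i)$ be functions, not all identically zero. Suppose that near each point of $U_i\cap U_j$ the function $F_i$ is a non-zero constant multiple of $F_j$, and that $R(F_i)=w\,F_i$ for all $i$, where $w\in\C$. Then $w$ is real and $w\ge0$.
\end{lemma}

If $\Ga$ were not Kupka, the functions $1/u$ would contradict this. So we obtain part (a):

\begin{lemma}\label{l:22}
$\Ga$ is a Kupka component. Equivalently, $d\Om$ has no zeros on $C$.
\end{lemma}

For part (b) we want to show that $d\Om$ is a constant multiple of $dP_1\wedge\dots\wedge dP_m$. We therefore look for the $P_i$ among the \emph{first integrals of $d\Om$}, that is, the functions $f$ with $df\wedge d\Om=0$. Let $A_p$ be the algebra of germs of holomorphic first integrals at $p\in C$. It is described by the next lemma, a form on the cone of the local structure found by Kupka \cite{ku} and de Medeiros \cite{me}.

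\begin{lemma}\label{l:23}
Each point of $C$ has a neighborhood $U$ in $\C^{n+1}$ and a submersion $\xi\colon U\to\C^m$ such that $C\cap U=\xi^{-1}(0)$ and
\[
d\Om=h(\xi)\,d\xi_1\wedge\dots\wedge d\xi_m,\qquad R(\xi_i)=X_i(\xi),
\]
where $h$ and the $X_i$ are holomorphic, $h(0)\ne0$ and $X_i(0)=0$. In particular $A_p=\C\{\xi_1,\dots,\xi_m\}$ for every $p\in C\cap U$.
\end{lemma}

Write $\pa^\alpha$ for the partial derivatives in the linear coordinates $z$. As $\xi$ is a submersion, a germ $f\in A_p$ lies in the ideal $(\xi)^{k+1}$ exactly when $\pa^\alpha f(p)=0$ for all $|\alpha|\le k$. So
\[
J^k_p=A_p/(\xi)^{k+1}
\]
is the finite dimensional space of $k$-jets of first integrals at $p$, and it does not depend on $\xi$. Since $X_i(0)=0$, the derivation $R$ acts on $J^k_p$. For $a\in\C$, let $E^k_p(a)\subset J^k_p$ be the generalized eigenspace of $R$ for the value $a$. The key step is to apply lemma \ref{l:21} to the Wronskians of this space.

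\begin{lemma}\label{l:24}
For each $a\in\C$ there is a number $N(a)\ge0$, independent of $k$, with the following property. If the $k$-jet of $f\in A_p$ lies in $E^k_p(a)$, then the Taylor polynomial of order $k$ of $f$ at $p$, in the coordinates $z$, has degree at most $N(a)$.
\end{lemma}

For large $k$, this bound forces the Taylor polynomials themselves to be first integrals. The $P_i$ will be chosen among their homogeneous components.

\begin{rem}
Two ideas behind lemma \ref{l:24} are old. Wronskians in several variables are a standard tool, used for instance by Roth \cite{rt}. That differentiation lowers homogeneity is a familiar way to see that a section of $\mathcal O(d)$ near a projective curve is a polynomial (see \cite{hm} for algebraization theorems of this type). Also, the case $k=1$ is akin to the use of Chern classes in \cite{gl} to restrict the eigenvalues of the transversal type.
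\end{rem}

\subsection{Proof of lemma \ref{l:21}}\label{ss:22}
Since $C$ is connected, no $F_i$ vanishes on a non-empty open set. Choose a point $p\in C$ where some $F_i$ is non-zero, and a linear form $\ell$ with $\ell(p)\ne0$. The forms
\[
\frac{dF_i}{F_i}-w\,\frac{d\ell}{\ell}
\]
glue to a closed meromorphic $1$-form on $C$. Its contraction with $R$ is zero, so it is the pull-back of a meromorphic form $\theta$ on $\Ga$, which is holomorphic at $\Pi(p)$.

Let $\nu\colon S\to\Ga$ be the normalization of an irreducible algebraic curve of $\Ga$ through $\Pi(p)$. The residue of $\nu^*\theta$ at $t\in S$ is
\[
\ord_t(F_i\circ s)-w\,\ord_t(\ell\circ s),
\]
where $s$ is a local lift of $\nu$ with values in some $U_i$. Summed over $S$, the first orders give an integer $\mu\ge0$ and the second ones give $\deg\nu(S)>0$. By the residue theorem, $w=\mu/\deg\nu(S)$. \qed

\subsection{Proof of lemma \ref{l:22}}\label{ss:23}
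By (\ref{eq:2}), $d\Om=u\,\delta(0)\,dx_1\wedge\dots\wedge dx_m$ at the points of $C$. So the two assertions are equivalent, and the zeros of $d\Om$ on $C$ form an open and closed subset of $C$. Suppose it is not empty. Then $\delta(0)=0$ in every decomposition (\ref{eq:2}).

Take two decompositions $\Om=u\,\eta=u'\eta'$ on a common open set, so that $\eta'=g\,\eta$ with $g=u/u'$. Let $Y$ be a local holomorphic vector field tangent to the fibers of $x'$. Then $i_Y\eta'=0$, hence $i_Y\eta=0$, and
\[
0=i_Y\,d\eta'=Y(g)\,\eta+g\,\delta(x)\;i_Y(dx_1\wedge\dots\wedge dx_m).
\]
Thus $Y(g)=0$ on $(\delta(x)=0)\setminus C$. The set $(\delta(x)=0)$ contains $C$ and has codimension at most one at each of its points, whereas $C$ has codimension $m\ge2$. By continuity, $Y(g)=0$ on $C$ too.

The fields $Y$ span the tangent spaces of $C=(x'=0)$, so $g|_C$ is locally constant. Then the functions $(1/u)|_C$ satisfy the hypotheses of lemma \ref{l:21} with $w=-c<0$, a contradiction. \qed

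\subsection{Proof of lemma \ref{l:23}}\label{ss:24}
Take a decomposition (\ref{eq:2}) near $p\in C$. Since $R(x_i)=0$ and $R(u)\ne0$, the map $(u,x)$ is a submersion to $\C^{m+1}$, and $\Om=u\,\eta$ is a form in these $m+1$ variables. By lemma \ref{l:22}, $d\Om$ is a non-vanishing $m$-form in these variables, so its kernel in $\C^{m+1}$ is a line field. Choose coordinates $(t,\xi_1,\dots,\xi_m)$, centered at the image of $p$, in which this line field is spanned by $\pa/\pa t$. Then $d\Om=h\,d\xi_1\wedge\dots\wedge d\xi_m$, and $h$ does not depend on $t$ because $d\Om$ is closed. In particular, the first integrals of $d\Om$ are the functions of $\xi$.

Applying $L_R$ to $d\xi_i\wedge d\Om=0$ and using $L_R\,d\Om=c\,d\Om$, we see that $R(\xi_i)$ is a first integral, say $X_i(\xi)$. By (\ref{eq:1}),
\[
c\,\Om=h(\xi)\sum_{i=1}^m(-1)^{i-1}X_i(\xi)\,d\xi_1\wedge\dots\wedge\widehat{d\xi_i}\wedge\dots\wedge d\xi_m.
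\]
From $\Om(p)=0$ we get $X_i(0)=0$ for all $i$. Hence $\Om$ vanishes on $\xi^{-1}(0)$, that is, $\xi^{-1}(0)\subset C$ near $p$. Both are manifolds of codimension $m$, so they coincide near $p$. \qed

\subsection{Proof of lemma \ref{l:24}}\label{ss:25}
Fix $a$ and $k$, and let $(U,\xi)$ be as in lemma \ref{l:23}. For every $q\in C\cap U$ the space $J^k_q$ is $\C[\xi]/(\xi)^{k+1}$, with $R$ acting as $\sum X_i\,\pa/\pa\xi_i$. So there are polynomials $f_1,\dots,f_r$ in $\xi$ that give a basis of $E^k_q(a)$ for all $q\in C\cap U$ at once. They satisfy
\begin{equation}\label{eq:3}
R(f_i)\equiv\sum_l M_{il}\,f_l \mod(\xi)^{k+1},
\end{equation}
where $M$ is a constant matrix with $\tr M=ra$. Since $C$ is connected, $r$ is the same for all $U$. We may assume $r\ge1$.

Given multi-indices $\alpha_1,\dots,\alpha_r$ with $|\alpha_j|\le k$, define on each $C\cap U$ the Wronskian
\[
W=\det\big(\pa^{\alpha_j}f_i\big)_{1\le i,j\le r}\,\big|_{C\cap U}.
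\]
The derivatives of order at most $k$ of an element of $(\xi)^{k+1}$ vanish on $C$. This has two consequences.
\begin{itemize}
\item[(i)] Near a point $q\in C\cap U\cap U'$, the Wronskians $W$ and $W'$ differ by a non-zero constant factor. Indeed, $(f_i)$ and $(f_i')$ give two bases of $E^k_q(a)$, so modulo $(\xi)^{k+1}$ their germs at $q$ are related by a constant invertible matrix.
\item[(ii)] $R(W)=\big(ra-\sum_j|\alpha_j|\big)\,W$. Indeed, $R\,\pa^\alpha=\pa^\alpha R-|\alpha|\,\pa^\alpha$, so (\ref{eq:3}) gives
\[
R(\pa^{\alpha_j}f_i)=\sum_lM_{il}\,\pa^{\alpha_j}f_l-|\alpha_j|\,\pa^{\alpha_j}f_i\quad\text{on }C\cap U.
\]
\end{itemize}
By lemma \ref{l:21}, if $W(p)\ne0$ then $a$ is real and
\begin{equation}\label{eq:4}
|\alpha_1|+\dots+|\alpha_r|\le ra.
\end{equation}

Now let $f$ be as in the statement, and suppose that $\pa^{\alpha_1}f(p)\ne0$, where $|\alpha_1|\le k$. The linear forms $g\mapsto\pa^\alpha g(p)$ with $|\alpha|\le k$ span the dual of $E^k_p(a)$, because they determine the $k$-jet of $g$. The one indexed by $\alpha_1$ is non-zero, so it can be completed to a basis of the dual by forms indexed by some $\alpha_2,\dots,\alpha_r$. For this choice $W(p)\ne0$ and the $\alpha_j$ are distinct. Therefore $a$ is real and non-negative, and (\ref{eq:4}) gives
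\[
|\alpha_1|\le a+\sum_{j\ge2}\big(a-|\alpha_j|\big)\le a+\sum_{|\beta|<a}\big(a-|\beta|\big).
\]
The last sum runs over the finitely many $\beta\in\mathbb Z_{\ge0}^{n+1}$ with $|\beta|<a$. The right hand side depends only on $a$ and $n$, and we take it as $N(a)$. If $a\notin[0,\infty)$, there is no such $\alpha_1$ and we take $N(a)=0$. \qed

\subsection{End of the proof}\label{ss:26}
Part (a) is lemma \ref{l:22}. To prove (b), fix $p\in C$ and $\xi$ as in lemma \ref{l:23}.

Let $v\in E^1_p(a)$ and choose $k>N(a)+c$. The projection $J^k_p\to J^1_p$ is onto and commutes with $R$, so it maps $E^k_p(a)$ onto $E^1_p(a)$. Hence $v$ is the $1$-jet of some $f\in A_p$ whose $k$-jet lies in $E^k_p(a)$. Let $P$ be the Taylor polynomial of order $k$ of $f$ at $p$. The form
\[
dP\wedge d\Om=d(P-f)\wedge d\Om
\]
vanishes to order at least $k$ at $p$. By lemma \ref{l:24}, its coefficients are polynomials of degree at most $N(a)+c<k$. So it is zero, and $P$ is a polynomial first integral with $1$-jet $v$.

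The spaces $E^1_p(a)$ span $J^1_p$. Thus each $d\xi_i(p)$ is the differential at $p$ of a polynomial first integral. As $d\Om$ is homogeneous, the homogeneous components of a polynomial first integral are again first integrals. We can therefore choose homogeneous polynomial first integrals $P_1,\dots,P_m$, of degrees $d_i\ge1$, whose differentials are independent at $p$.

By lemma \ref{l:23}, $d_i\,P_i(p)=R(P_i)(p)=0$. So near $p$ the $P_i$ are obtained from the $\xi_i$ by a change of coordinates of $(\C^m,0)$, and
\[
d\Om=H(P_1,\dots,P_m)\,dP_1\wedge\dots\wedge dP_m,\qquad H(0)\ne0.
\]
Give the $i$-th variable of $H$ the weight $d_i$. The equation $L_R\,d\Om=c\,d\Om$ says that every monomial of $H$ has weight $c-\sum d_i$. The weights are positive and $H(0)\neq0$, so $H$ is constant. Both sides being polynomial, we get
\begin{equation}\label{eq:5}
d\Om=H\,dP_1\wedge\dots\wedge dP_m\quad\text{on }\C^{n+1},\qquad H\in\C^*.
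\end{equation}
Each function $\phi=P_i^{d_j}/P_j^{d_i}$ satisfies $R(\phi)=0$ and $d\phi\wedge d\Om=0$. Contracting the second equation with $R$ gives $d\phi\wedge\Om=0$. Since $m-1$ of these functions are generically independent, their common levels define $\fa$.

It remains to identify the set $B=(P_1=\dots=P_m=0)\subset\p^n$ and to check transversality. The $P_i$ vanish on $C$ near $p$, hence on all of $C$. By (\ref{eq:5}) and lemma \ref{l:22}, their differentials are independent at every point of $C$. So $B$ coincides with $\Ga$ near each point of $\Ga$, and $\Ga$ is open and closed in $B$.

Bertini's connectedness theorem \cite[\S2]{fl} states that an irreducible projective variety $V\subset\p^N$ has connected intersection with every linear subspace of codimension less than $\dim V$. Raising the $P_i$ to powers of a common degree exhibits $B$ as the intersection of a Veronese image of $\p^n$ with a linear subspace of codimension at most $m<n$. Hence $B$ is connected and $B=\Ga$. The polynomials $P_1,\dots,P_m$ are therefore transverse, and $\fa=\fa(P_1,\dots,P_m)$. \qed

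\end{document}
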